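\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CK}{CK}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\BPh}{\mathrm{BP}\langle h\rangle}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Ab}{\mathsf{Ab}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
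\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{abstract}
Haution showed that, over any field, the first Steenrod square on Chow groups is induced by an operation on connective $K$-theory. We determine all the Steenrod operations having this property, for every prime $p$ and every field. With integral coefficients they are the polynomials in the first reduced power. Modulo $p$ they are the polynomials in the Milnor operations, each of which comes from an Adams operation. We solve the same problem in every height: for instance, the $i$-th reduced power lifts to $\BPh$ exactly when $i<p^h$. Finally we determine the Steenrod operations which act on the graded groups of the topological filtration.
\end{abstract}
\title[Liftings of Steenrod operations]{Liftings of Steenrod operations and the topological filtration}
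\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The aim of this paper is to decide which Steenrod operations on Chow groups come from $K$-theory and, for the other ones, to find the theory that has to replace it.\\

Fix a field and a prime $p$, possibly equal to its characteristic. Let $\Ch$ be the Chow group modulo $p$ and $\CK$ the connective $K$-theory of \cite{Cai}. Both are functors on the category of possibly singular varieties and proper morphisms. Using duality, Haution defined a natural transformation $\tau_{-1}\colon \CK_d\to\CK_{d-1}$. His main theorem \cite[\S7]{Ha} states that for $p=2$ it induces a natural transformation
\[
\Sq_1\colon \Ch_d\to\Ch_{d-1}.
\]
He deduced that $\Sq_1$ acts on $\Z/2\otimes\gr K_0'$, where $\gr$ refers to the topological filtration. In characteristic not two, he observed that certain higher squares do not \cite[\S8]{Ha}.

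The existence of the Steenrod operations is now understood. It is due to Brosnan and Voevodsky \cite{Br,Vo} away from characteristic $p$. In characteristic $p$, weak forms of the first $p-1$ operations were given in \cite{Ha2}, and all the operations on smooth varieties in \cite{Pr,AE}. Bachmann and Hopkins \cite{BH} have since proved the Hopkins--Morel isomorphism in every characteristic. It follows formally that the algebra $\Pc$ of reduced powers $P_i$ acts on $\Ch(X)$ for every variety $X$; we recall this in Section~\ref{sec:basic}, and claim no originality for it. These results leave open the question of which operations arise, like $\Sq_1$, from $K$-theory.\\

We answer this question together with its analogues in every height $h\geq1$. There $\CK$ is replaced by the truncated Brown--Peterson theory $\BPh$, and $\Z/p\otimes\CK$ by the connective Morava $K$-theory $k(h)$. Recall that $\Pc$ is dual to $\Fp[\xi_1,\xi_2,\dots]$. Let $\Ac_h\subset\Pc$ be the subalgebra generated by $P_1,P_p,\dots,P_{p^{h-1}}$, and $\Bc_h\subset\Pc$ the annihilator of the ideal $(\xi_1^{p^h},\xi_2^{p^h},\dots)$. Thus $\Bc_1$ is generated by the Milnor operations $q_j$, which lower dimension by $p^j-1$.

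\begin{theorem*}[see Theorem~\ref{th:main}]
Over any field, a homogeneous element of $\Pc$ is induced, in every dimension, by a natural transformation of the theory $E$ if and only if it belongs to the following subalgebra $\Pc(E)$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
E&\CK,\ \text{or}\ \Z/p^r\otimes\CK\ (r\geq2)&\Z/p\otimes\CK&\BPh&k(h)\\ \hline
\Pc(E)&\Ac_1&\Bc_1&\Ac_h&\Bc_h
\end{array}
\end{equation}
\end{theorem*}

For $K$-theory the liftings are explicit. Let $\Psi_k$ be the $k$-th homological Adams operation on $\Z[1/k]\otimes\CK_d$, multiplied by $k^d$, and let $\beta$ be the Bott element. Then
\[
\frac{\Psi_{-1}-\sum_{k=1}^{p-1}c_k\Psi_k}{\beta^{p-1}}\ \text{ induces }P_1,\qquad
\frac{\Psi_{1+p^j}-\id}{\beta^{p^j-1}}\ \text{ induces }q_j.
\]
The $c_k$ are explicit integers, and the second quotient exists modulo $p$. Haution's theorem is the case $p=2$ of the first formula.

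We also prove that the operations acting on $\Z/p\otimes\gr K'_0$ are exactly those of $\Ac_1$, and that the operations acting on $\gr(\Z/p\otimes K_0')$ are exactly those of $\Bc_1$ (Theorem~\ref{th:gr}). The counterexamples are smooth toric varieties, so they exist over every field. In both theorems the negative statement holds in each sufficiently large dimension separately. We do not classify the additional liftings which may exist in small dimensions.\\

Our operations are linear combinations of Landweber--Novikov operations, as in Levine's construction of the reduced powers \cite{Le}. Testing an operation on products of projective spaces is Vishik's method \cite{Vi}. Merkurjev and Vishik \cite{MV} used it to describe the operations on connective $K$-theory of smooth varieties in characteristic zero. In topology, related computations for connective $K$-theory and Morava $K$-theory go back to \cite{Ka,Ya}. The obstruction complex of Section~\ref{sec:height} is the one studied by Angeltveit--Lind \cite{AL} and Lee \cite{Lee}, who prove vanishing results of the same kind as Lemma~\ref{lem:koszul}. We give a direct proof of that lemma, using vector bundles on a punctured affine space.

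\section{Basic facts}\label{sec:basic}
\subsection{Varieties} The base field is arbitrary, and a \emph{variety} is a quasi-projective scheme over it. Varieties and proper morphisms form a category $\Var$. An \emph{operation} is a natural transformation of functors $\Var\to\Ab$. No compatibility with pull-backs is required.

\subsection{Connective $K$-theory} The group $\CK_d(X)$, written $\CK_{d,-d}(X)$ in \cite{Cai,Ha}, is the image of
\[
\colim_{\dim Z\leq d}K_0'(Z)\to\colim_{\dim W\leq d+1}K_0'(W),
\]
where $Z,W$ are closed in $X$. The natural maps $\beta\colon\CK_{d-1}\to\CK_d$ have cokernel $\CH_d$ and colimit $K_0'$.

\subsection{Cobordism} Let $E$ be an $\MGL$-module defined over the prime field. We write $E_{d,m}(X)$ for the Borel--Moore $E$-homology of $X$ in bidegree $(2d+m,d)$. If $X$ is closed in a smooth variety $M$ of pure dimension $d+c$, this is $E_X^{2c-m,c}(M)$. These groups have proper push-forwards, smooth pull-backs, Chern classes and localization sequences. They satisfy homotopy invariance and the projective bundle formula; see \cite{De}.

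Write similarly $\pi_{d,m}E$ for the homotopy group of bidegree $(2d+m,d)$. If $X$ is integral of dimension $n$, the colimit of $E_{d,m}(U)$ over the nonempty open subsets $U$ is $\pi_{d-n,m}E$, taken over the function field. (Over an imperfect field this uses purity for regular schemes in equal characteristic \cite[Appendix~C]{DFJK}.) Noetherian induction gives the following principle.
\begin{equation}\label{support}
\parbox{0.84\textwidth}{If $\pi_{d-n,m}E=0$ over all fields whenever $e<n\leq\dim X$, then each element of $E_{d,m}(X)$ comes from a closed subvariety of dimension $\leq e$.}
\end{equation}

Set $\Omega_d(X)=\MGL_{d,0}(X)$. The graded group $\Omega(X)$ is a module over the Lazard ring $\LL$. Let $\LL\to\Z[\beta]$ classify the law $x+y-\beta xy$. Choose polynomial generators $a_i\in\LL_i$ with $a_1\mapsto\beta$ and $a_i\mapsto0$ for $i\geq2$. We use the Hopkins--Morel isomorphism
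\begin{equation}\label{HM}
\MGL/(a_1,a_2,\dots)\simeq H\Z,
\end{equation}
proved in \cite{Ho} after inverting the exponential characteristic, and in \cite{BH} in general. The next statement is due to Dai and Levine \cite{DL} in characteristic zero.

\begin{proposition}\label{prop:compare}
We have $\Omega_d=0$ for $d<0$, and restriction to an open subvariety is surjective on $\Omega$. There are isomorphisms
\[
\Z[\beta]\otimes_\LL\Omega\simeq\CK,\qquad \Z\otimes_\LL\Omega\simeq\CH,
\]
compatible with proper push-forwards and smooth pull-backs, hence with first Chern classes.
\end{proposition}
\begin{proof}
A quotient $E$ of $\MGL$ by some of the $a_i$ is connective, so that $\pi_{d,m}E=0$ for $d+m<0$ \cite[\S\S2--3]{Ho}. By \eqref{support}, elements of $E_{d,m}(X)$ are supported in dimension $\leq d+m$. In particular $\Omega_d=0$ for $d<0$.

Fix $m<0$ and let $M_r=\MGL/(a_1,\dots,a_r)$. We show by induction on $d$ that $\pi_{d,m}M_r=0$ for all $r\geq 0$. This holds for $d\ll0$. If it holds below $d$, the maps $\pi_{d,m}M_r\to\pi_{d,m}M_{r+1}$ are injective, and by \eqref{HM} their colimit is $\pi_{d,m}H\Z=0$. Thus $\MGL_{d,m}(X)=0$ for $m<0$, which gives the surjectivity. Killing the $a_i$ one at a time, we deduce that $E_{d,m}(X)=0$ for $m<0$, and that $E_{*,0}(X)$ is the quotient of $\Omega(X)$ by the same $a_i$.

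Take $E=\MGL/(a_2,a_3,\dots)$, so that $E_{*,0}=\Z[\beta]\otimes_\LL\Omega$. By the Conner--Floyd theorem \cite{SO}, the colimit of the $E_{d,0}(X)$ along $\beta$ is $\KGL_{0,0}(X)$. This is $K_0'(X)$, compatibly with push-forwards and pull-backs \cite{Jin}. Consider the exact sequence
\[
H\Z_{d+1,1}(X)\to E_{d,0}(X)\xrightarrow{\beta}E_{d+1,0}(X)\to H\Z_{d+1,0}(X).
\]
By \eqref{support}, its first term vanishes if $\dim X\leq d+1$, and its last term if $\dim X\leq d$. So $E_{d,0}(X)\to K_0'(X)$ is injective in the first case and bijective in the second.

For arbitrary $X$, an element of $E_{d,0}(X)$ comes from $E_{d,0}(Z)=K_0'(Z)$ with $\dim Z\leq d$. An element of $E_{d,0}(Z)$ vanishing on $X$ is the boundary of an element of $E_{d,1}(X-Z)$, so it vanishes on some $W\supset Z$ of dimension $\leq d+1$. Hence $E_{d,0}(X)=\CK_d(X)$. Taking the cokernel of $\beta$ gives the second isomorphism.
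\end{proof}

\subsection{Landweber--Novikov operations} Let $b(x)=\sum_{i\geq0}b_ix^{i+1}$, where $b_0=1$ and $b_i$ is a variable of degree $i$ for $i>0$. By the universal property of $\MGL$, there is a morphism of ring spectra $\MGL\to\MGL[b]$ sending the orientation $x$ to $b(x)$. It induces an operation
\[
s=\sum_\alpha b^\alpha s_\alpha\colon\Omega\to\Omega[b],\qquad s_\alpha\colon\Omega_d\to\Omega_{d-|\alpha|},
\]
where $|\alpha|$ is the degree of the monomial $b^\alpha$. It is semilinear for the ring homomorphism $\LL\to\LL[b]$ classifying $b(F(b^{-1}x,b^{-1}y))$, where $F$ is the universal law. For a line bundle $L$, and for a smooth variety $X$ whose tangent bundle has Chern roots $x_i$, we have
\begin{equation}\label{LN}
s(c_1(L)z)=b(c_1(L))\,s(z),\qquad s[X]=\prod_i x_i/b(x_i).
\end{equation}
Composition of these operations corresponds to composition of power series.

The value of $\Omega$ on the point is $\LL$. Indeed $\LL$ maps onto it by Proposition~\ref{prop:compare}, and injectively because $s$ induces the Chern number embedding $\LL\to\Z[b]$.

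\subsection{Steenrod operations}\label{sect:steenrod} Let $\xi(x)=x+\sum_{j\geq1}\xi_jx^{p^j}$, with $\xi_j$ of degree $p^j-1$, and let $t(x)=x+\sum_{j\geq1} t_jx^{p^j}$ be its inverse over $\Fp[\xi]=\Fp[t]$. Since $\xi(x)$ is additive, the specialization $b(x)\mapsto\xi(x)$ turns $s$ into an operation
\[
S\colon\Ch\to\Fp[\xi]\otimes\Ch.
\]
Thus the graded dual $\Pc$ of $\Fp[\xi]$, which is the algebra of reduced powers \cite{Mi}, acts on $\Ch$. An element $\theta\in\Pc$ of degree $n$ gives $\theta\colon\Ch_d\to\Ch_{d-n}$. Through the same specialization we view $\theta$ as a linear form on $\Z[b]$.

In the basis of monomials in the $\xi_j$, the element $P_i$ is dual to $\xi_1^i$, and $q_j$ to $\xi_j$. The subalgebras $\Ac_h$ and $\Bc_h$ are the annihilators of
\[
\mathfrak a_h=(\xi_j^{p^i}\ :\ j\geq 1,\ i\geq0,\ i+j>h),\qquad\mathfrak b_h=(\xi_j^{p^h}\ :\ j\geq1);
\]
see \cite[\S8]{Mi}. These are Hopf ideals, so they are unchanged if each $\xi_j$ is replaced by $t_j$. Note that $P_i\in\Ac_h$ if and only if $i<p^h$.

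\subsection{Coefficient rings}\label{sect:coeff} A \emph{coefficient ring} is a nonnegatively graded $\LL$-algebra $\Lambda$ such that $\Lambda_0$ is a subring of $\Z_{(p)}$ or is $\Z/p^r$ with $r\geq1$, and $\Lambda_0\otimes\LL\to\Lambda$ is onto. We denote by $F$ its formal group law, by $[p](x)$ the $p$-series, and by $\mm$ the kernel of the augmentation $\Lambda\to\Fp$. The associated theory is $E=\Lambda\otimes_\LL\Omega$, and $E/\mm E=\Ch$.

The theories in \eqref{table} correspond to
\[
\Z[\beta],\qquad\Z/p^r[\beta],\qquad\Z_{(p)}[v_1,\dots,v_h],\qquad\Fp[v_h].
\]
In the last two cases $F$ is $p$-typical and $v_i$ is Araki's generator, of degree $p^i-1$. Thus $[p](x)$ is the $F$-sum of the $v_ix^{p^i}$, where $v_0=p$ and the omitted generators are zero \cite[A2.2]{Ra}.

\begin{definition}
An element $\theta\in\Pc$ of degree $n$ \emph{lifts to $E_d$} if there is an operation $E_d\to E_{d-n}$ inducing $\theta\colon\Ch_d\to\Ch_{d-n}$.
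\end{definition}
The homogeneous elements which lift to $E_d$ for all $d$ span a subalgebra of $\Pc$.

\section{Operations defined by linear forms}
Let $\Lambda$ be a coefficient ring. A \emph{change of coordinate} consists of a graded commutative $\Lambda$-algebra $R$ in nonnegative degrees, a second graded ring homomorphism $\eta\colon\Lambda\to R$, and an isomorphism
\[
\varphi(x)=x+\sum_{i\geq1}\varphi_ix^{i+1},\qquad\varphi_i\in R_i,
\]
from the law $F$ to the law $\eta F$. We write $\varphi^\alpha$ for the image of $b^\alpha$ under $b_i\mapsto\varphi_i$.

\begin{proposition}\label{prop:form}
Let $(R,\eta,\varphi)$ be a change of coordinate, and $\theta\in\Pc$ of degree $n$.
\begin{enumerate}[a)]
\item A $\Lambda$-linear map $\mu\colon R\to\Lambda$ of degree $-n$ defines operations $\tau_\mu\colon E_d\to E_{d-n}$, with
\[
\tau_\mu(\lambda\otimes z)=\sum_\alpha\mu(\eta(\lambda)\varphi^\alpha)\otimes s_\alpha(z).
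\]
They induce $\theta$ provided that
\begin{equation}\label{symbol}
\mu(\varphi^\alpha)\equiv\theta(b^\alpha)\pmod p\quad\text{whenever }|\alpha|=n.
\end{equation}
\item Assume that $\Lambda_0\subset\Z_{(p)}$ and that each $R_i$ is a finite $\Lambda_0$-module. If there is a $\Lambda$-linear map $R\to\Z_p\otimes\Lambda$ of degree $-n$ satisfying \eqref{symbol}, then $\theta$ lifts to $E_d$ for every $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) By semilinearity of $s$, the formula $\lambda\otimes z\mapsto\sum\eta(\lambda)\varphi^\alpha\otimes s_\alpha(z)$ defines a natural map $E\to R\otimes_\Lambda E$. Compose it with $\mu\otimes\id$. The elements $1\otimes z$ generate $E$ over $\Lambda_0$, and modulo $\mm$ only the terms with $|\alpha|=n$ remain in $\tau_\mu(1\otimes z)$. This gives the second assertion.

b) Since $E$ vanishes in negative degrees, the construction of $\tau_\mu$ on $E_d$ only needs maps $R_i\to\Lambda_{i-n}$ for $i\leq d$, which are $\Lambda$-linear in this range. Such families form a finite $\Lambda_0$-module $H$. By flatness, the families with values in $\Z_p\otimes\Lambda$ form the module $\Z_p\otimes H$. Each of its elements is congruent modulo $p$ to an element of $H$.
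\end{proof}

\section{Adams operations}\label{sec:adams}
Let $\gamma$ be a second variable of degree one, and set
\[
\varphi(x)=\frac{1-(1-\beta x)^{\gamma/\beta}}{\gamma},\qquad
\varphi_i=\frac{(\beta-\gamma)(2\beta-\gamma)\cdots(i\beta-\gamma)}{(i+1)!}.
\]
Let $R\subset\mathbb Q[\beta,\gamma]$ be the subring generated by $\beta$, $\gamma$ and the $\varphi_i$. With $\eta(\beta)=\gamma$, this is a change of coordinate for $\Z[\beta]$. For an integer $k$ prime to $p$, the substitution $\gamma\mapsto k\beta$ gives
\[
\ev_k\colon R\to\Z[1/k][\beta],\qquad\varphi_i\mapsto\frac1k\binom k{i+1}(-\beta)^i.
\]
Let $\Psi_k$ be the resulting operation on $\Z[1/k]\otimes\CK$. We have $\Psi_1=\id$ and
\begin{equation}\label{psibeta}
\Psi_k\circ\beta=k\,\beta\circ\Psi_k.
\end{equation}

\begin{lemma}
On $\Z[1/k]\otimes\CK_d$ we have $\Psi_k=k^d\psi_k$, where $\psi_k$ is induced by the homological Adams operation as in \cite[\S5]{Ha}.
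\end{lemma}
\begin{proof}
By naturality we may assume that $\dim X\leq d$, so that $\CK_d(X)=K_0'(X)$. Embed $X$ in a smooth variety $M$ of pure dimension $d+c$. By definition $\psi_k=\vartheta^k(-T_M)\psi^k$. Here $\psi^k$ is the Adams operation with supports and $\vartheta^k$ is Bott's class, given on line bundles by $(1-L^{-k})/(1-L^{-1})$.

The stable Adams operation \cite{Ri} is a ring endomorphism of $\KGL[1/k]$ which acts on $\KGL_X^{2c,c}(M)[1/k]$ as $k^{-c}\psi^k$. It sends the orientation $x$ to $\ev_k\varphi(x)$, so on classes coming from $\MGL$ it is the cohomological Landweber--Novikov operation of that series. The homological operation is obtained by multiplying with $\ev_k(s[M])$. By \eqref{LN} this factor is $k^{d+c}\vartheta^k(-T_M)$.
\end{proof}

Let $c_1,\dots,c_{p-1}$ be the integers such that $f(-1)=\sum_kc_kf(k)$ for every polynomial $f$ of degree $\leq p-2$.

\begin{proposition}\label{prop:integral}
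There is an operation $\tau$ on $\Z[1/(p-1)!]\otimes\CK$ which induces $P_1$ and satisfies
\[
\beta^{p-1}\circ\tau=\Psi_{-1}-\sum_{k=1}^{p-1}c_k\Psi_k.
\]
Every homogeneous element of $\Ac_1$ lifts to $\CK_d$ and to $\Z/p^r\otimes\CK_d$, for all $d$ and $r$.
\end{proposition}
\begin{proof}
The form $\ev_{-1}-\sum c_k\ev_k$ vanishes on $R_i$ for $i<p-1$. It is therefore equal to $\beta^{p-1}\mu$, with $\mu$ of degree $1-p$. On $R_{p-1}$, the form $\mu$ is the coefficient of $\gamma^{p-1}$ multiplied by $\prod_{k=1}^{p-1}(-1-k)$. Hence, if $i_1+\dots+i_l=p-1$ with all $i_j>0$,
\[
\mu(\varphi_{i_1}\cdots\varphi_{i_l})=\frac{p!}{(i_1+1)!\cdots(i_l+1)!}.
\]
This is $1$ if $l=1$, and is divisible by $p$ otherwise. So \eqref{symbol} holds for $\theta=P_1$, and we apply both parts of Proposition~\ref{prop:form}.
\end{proof}

\begin{remark}
For $p=2$ we get $\beta\tau=\Psi_{-1}-\id=(-1)^d\beta\tau_{-1}$ on $\CK_d$. The map $\beta\colon\CK_{d-1}(X)\to\CK_d(X)$ is injective when $\dim X\leq d$. By naturality $\tau=(-1)^d\tau_{-1}$, and $P_1$ is the operation $\Sq_1$ of \cite{Ha}.
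\end{remark}

\begin{proposition}\label{prop:modp}
Let $\theta\in\Bc_1$ have degree $n$. Then $\theta$ is induced by an operation $\tau$ on $\Z/p\otimes\CK$ such that $\beta^n\tau$ is a linear combination of operations $\Psi_k$ with $k\equiv1\pmod p$. For $\theta=q_j$ one can take $\beta^{p^j-1}\tau=\Psi_{1+p^j}-\id$.
\end{proposition}
\begin{proof}
Write a positive integer congruent to $1$ modulo $p$ in base $p$, as $k=1+\sum_{j\geq1}k_jp^j$. View the digits $k_j$ as $\Fp$-valued functions of $k$. They generate the ring
\[
W=\Fp[k_1,k_2,\dots]/(k_j^p-k_j).
\]
Give $k_j$ the weight $p^j-1$, and let $W_n$ be the span of the monomials of weight $\leq n$. The associated graded ring is $\Fp[\xi]/\mathfrak b_1$, with $\xi_j$ the class of $k_j$.

Let $i+1=\sum e_jp^j$ in base $p$, with $i\geq1$. By Lucas' theorem,
\[
\beta^{-i}\ev_k(\varphi_i)\equiv(-1)^i\binom1{e_0}\prod_{j\geq1}\binom{k_j}{e_j}\pmod p.
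\]
This function has weight at most $i+1-\sum e_j$. It equals $k_j$ if $i=p^j-1$, and lies in $W_{i-1}$ if $i+1$ is not a power of $p$. So evaluation maps $R_n$ to $W_n$, and for $|\alpha|=n$ the class of $\varphi^\alpha$ in $W_n/W_{n-1}$ is the image of $b^\alpha$ under $b(x)\mapsto\xi(x)$.

Now $\theta$ is a linear form on $W_n/W_{n-1}$. As $W_n$ is a finite-dimensional space of functions, this form is a linear combination of evaluations at integers $k$. The same combination of the $\ev_k$ vanishes modulo $p$ on $R_i$ for $i<n$. It is thus $\beta^n\mu$, where $\mu\colon R/p\to\Fp[\beta]$ satisfies \eqref{symbol}. Finally, $q_j$ is the difference of the evaluations at $1+p^j$ and at $1$.
\end{proof}

\section{Liftings in higher height}\label{sec:height}
Let $\Lambda$ be $\Fp[v_h]$ or $\Z_{(p)}[v_1,\dots,v_h]$. Over $\Lambda[t]=\Lambda[t_1,t_2,\dots]$, let $\varphi$ be the inverse of the series
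\[
x+_Ft_1x^p+_Ft_2x^{p^2}+_F\cdots.
\]
It transforms $F$ into another $p$-typical law $F'$ \cite[A2.1]{Ra}. Modulo $\mm$ it is the series $\xi(x)$ of \ref{sect:steenrod}.

\begin{proposition}\label{prop:morava}
Every homogeneous element of $\Bc_h$ lifts to $k(h)_d$ for all $d$.
\end{proposition}
\begin{proof}
The algebra $R=\Fp[v_h][t]/(t_j^{p^h}-v_h^{p^j-1}t_j\ :\ j\geq1)$ is graded free over $\Fp[v_h]$. Over $R[v_h^{-1}]$ the series $\varphi$ is an automorphism of $F$ \cite[\S6.1]{Ra}, hence it is so over $R$. By freeness, every homogeneous linear form on $R/v_h=\Fp[\xi]/\mathfrak b_h$ lifts to $R$. We apply Proposition~\ref{prop:form}.
\end{proof}

For $\BPh$ the corresponding algebra is not free, and we need a vanishing statement. Let $V=\Fp[v_0,\dots,v_h]$ be the graded ring associated with the $\mm$-adic filtration of $\Z_{(p)}[v_1,\dots,v_h]$. The \emph{degree} of $v_i$ is still $p^i-1$. Let $U$ be the complement of the origin in $\Spec V$, and set
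\[
\sigma=\sum_{i=0}^h(p^i-1).
\]
Vector bundles on $U$ will be graded, that is, equivariant for the $\mathbb G_m$-action given by the degree. We call such a bundle \emph{negative} if it comes from a finite free $V$-module with a basis in degrees $<0$. We denote by $\overline S(Q)=\bigoplus_e\overline S{}^e(Q)$ the symmetric algebra of a bundle $Q$ modulo the $p$-th powers of the sections of $Q$.

\begin{lemma}\label{lem:negative}
Let $Q_1,\dots,Q_l$ be bundles whose duals have left resolutions by negative bundles. Let $e_1,\dots,e_l\geq0$ be not all zero, and let $D=\bigotimes_m\overline S{}^{e_m}(Q_m)^\vee$. Then $H^1(U,D)$ vanishes in degrees $\geq-\sigma$.
\end{lemma}
\begin{proof}
The bundle $D$ is the value at $(Q_1^\vee,\dots,Q_l^\vee)$ of a covariant functor which sends tuples of negative bundles to negative bundles. The given resolutions are locally homotopy equivalences. Turn them into simplicial objects by the Dold--Kan correspondence, and apply the functor in each simplicial degree. Any functor preserves simplicial homotopies, so we obtain a left resolution of $D$ by negative bundles, possibly infinite.

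The only higher cohomology of $\Oc_U$ is $H^h(U,\Oc_U)$. It is spanned by the monomials in the $v_i$ with all exponents negative, and these have degree $\leq-\sigma$. So negative bundles have no higher cohomology in degrees $\geq-\sigma$. In these degrees $H^1(U,D)$ therefore embeds in $H^{i+1}$ of the $i$-th syzygy of $D$, for every $i$. This group is zero for $i\geq h$.
\end{proof}

For $j>h$, consider the element of degree $p^j-1$
\[
f_j=\sum_{i=0}^hv_it_{j-i}^{p^i}\in V[t].
\]
Define another grading, the \emph{weight}, by giving $t_j$ weight $p^j$ and $V$ weight zero. Then $f_j$ has weight $p^j$. The Koszul complex of $(f_j)_{j>h}$ is the direct sum of its components $C_w$ of weight $w$, which are bounded complexes of finite free $V$-modules. Let $K_w=\Hom_V(C_w,V)$.

\begin{lemma}\label{lem:koszul}
For every $w$, the group $H^1(K_w)$ vanishes in degrees $\geq-\sigma$.
\end{lemma}
\begin{proof}
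We may assume that $w>0$.

\emph{(First step)} At a point of $U$, let $i$ be minimal with $v_i\neq0$. Then $f_j/v_i$ is monic in $t_{j-i}$, with coefficients involving only earlier variables. So the $f_j$ form a regular sequence in each fibre. It follows that $C_w|_U$ is a locally split resolution of a vector bundle $G_w$, the component of weight $w$ of $G=\Oc_U[t]/(f_j)$. Dually, $K_w|_U$ is a right resolution of $G_w^\vee$. Since $H^0(U,\Oc_U)=V$, the group $H^1(K_w)$ embeds in $H^1(U,G_w^\vee)$.

\emph{(Second step)} For $m\geq1$, let $T_m$ be the free bundle on the $t_j^{p^{m-j}}$ with $1\leq j\leq m$. The elements $f_j^{p^{m-j}}$ with $h<j\leq m$ are sections of $T_m$. By the description in the first step they are independent at every point, so they span a free subbundle $T_m'$. Let $Q_m=T_m/T'_m$. Taking $p$-th powers gives $p$-linear maps $\phi\colon Q_m\to Q_{m+1}$, and
\[
G=\operatorname{Sym}\Big(\bigoplus_mQ_m\Big)\Big/\big(x^p-\phi(x)\big).
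\]
Choose local bases of the finitely many $Q_m$ which occur in weight $w$. Each relation expresses the $p$-th power of a basis element as a linear form in basis elements of higher weight. So the monomials with all exponents $<p$ form a basis of $G$ in weight $w$. Filtering by the number of factors, we see that $G_w$ is an iterated extension of bundles $\bigotimes_m\overline S{}^{e_m}(Q_m)$ with $\sum e_mp^m=w$.

\emph{(Third step)} By Lemma~\ref{lem:negative}, it remains to resolve $Q_m^\vee$ by negative bundles. The basis of $T_m^\vee$ has degrees $p^l-p^m$ for $0\leq l<m$, which settles the case $m\leq h$. For $g=m-h>0$, the bundle $Q_m^\vee$ is the kernel of the surjection $T_m^\vee\to (T'_m)^\vee$. The Buchsbaum--Rim complex \cite[\S A2.6]{Ei} resolves this kernel by the free bundles
\[
{\textstyle\bigwedge^{g+1+i}}\,T_m^\vee\otimes\det T_m'\otimes\Gamma^i(T_m'),\qquad i\geq0,
\]
where $\Gamma^i$ is the divided power. The basis elements of $T_m'$ have degree $<p^m$. Hence those of the displayed bundle have degree at most
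\[
\sum_{l<m}p^l-(g+1+i)p^m+(g+i)p^m=\frac{p^m-1}{p-1}-p^m<0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bp}
Every homogeneous element of $\Ac_h$ lifts to $\BPh_d$ for all $d$.
\end{proposition}
\begin{proof}
The generators of $\Ac_h$ have degree $<p^h$. So it is enough to lift any $\theta\in\Pc$ of degree $n<p^h$. Note that $n\leq\sigma$.

Let $\Lambda=\Z_{(p)}[v_1,\dots,v_h]$, and let $v'_j\in\Lambda[t]$ be the Araki generators of $F'$. They lie in $\mm\Lambda[t]$, since the $p$-series of $F'$ vanishes modulo $\mm$. Reducing the identity $\varphi^{-1}([p]_{F'}(x))=[p]_F(\varphi^{-1}(x))$ modulo $\mm^2$ gives
\[
v'_j\equiv\sum_{i=0}^hv_it_{j-i}^{p^i}\pmod{\mm^2\Lambda[t]}\qquad(j>h).
\]
The algebra $R=\Lambda[t]/(v'_j:j>h)$, with $\eta(v_i)=v'_i$, is a change of coordinate. By Proposition~\ref{prop:form}, b), it suffices to find a $\Lambda$-linear form $\mu\colon\Lambda[t]\to\Z_p\otimes\Lambda$ of degree $-n$ which reduces to $\theta$ modulo $\mm$ and factors through $R$.

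Let $\widetilde K$ be the complex of $\Lambda$-linear maps of degree $-n$ from the Koszul complex of $(v'_j)_{j>h}$ to $\Z_p\otimes\Lambda$, and let $\partial$ be its differential. We are looking for a $0$-cocycle. Let $\widetilde K(r)$ consist of the maps with values in $\Z_p\otimes\mm^r$. This filtration is complete and separated, and $\partial\widetilde K(r)\subset\widetilde K(r+1)$. The quotient $\widetilde K(r)/\widetilde K(r+1)$ is the product over $w$ of the parts of $K_w$ which have degree $-n$ and are homogeneous of order $r$ in $v_0,\dots,v_h$. On these quotients $\partial$ induces the differential of $K_w$.

Let $\mu_1$ lift $\theta$ on the monomials of degree $n$ in the $t_j$, and vanish on the other monomials. For $i\leq h<j$, the element $t_{j-i}^{p^i}$ has degree $p^j-p^i>n$. Hence $\partial\mu_1\in\widetilde K(2)$. Suppose that $\partial\mu_r\in\widetilde K(r+1)$. Its leading term is a family of $1$-cocycles of the $K_w$, of degree $-n\geq-\sigma$. By Lemma~\ref{lem:koszul} these are coboundaries. We can thus modify $\mu_r$ by an element of $\widetilde K(r)$ to obtain $\mu_{r+1}$ with $\partial\mu_{r+1}\in\widetilde K(r+2)$. The limit of the $\mu_r$ is the required form.
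\end{proof}

\section{The lifting theorem}
We now give an obstruction which applies to all our theories at once. Let $\Lambda$ be a coefficient ring, and $I\subset\mm$ the ideal generated by the coefficients of $[p](x)$. In each case of \ref{sect:coeff} there is a finite set $J$ such that
\begin{equation}\label{pseries}
[p](x)\equiv\sum_{i\in J}v_ix^{p^i}\pmod{\mm I},\qquad v_i\in I-\mm I.
\end{equation}
For $\BPh$ we have $J=\{0,\dots,h\}$, and for $k(h)$ we have $J=\{h\}$. For $\CK$, and for $\Z/p^r\otimes\CK$ with $r\geq2$, we have $J=\{0,1\}$, with $v_0=p$ and $v_1=(-\beta)^{p-1}$. For $\Z/p\otimes\CK$ we have $J=\{1\}$.

\begin{proposition}\label{prop:obstruction}
Let $i\in J$ and $j\notin J$, with $j>i$. Let $\theta\in\Pc$ have degree $n$. If $\theta$ lifts to $E_d$ for some $d\geq2(n+p^i)$, then $\theta$ vanishes on the ideal generated by $t_{j-i}^{p^i}$.
\end{proposition}
\begin{proof}
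Let $\Theta\colon E_d\to E_{d-n}$ be a lifting. Set $N=d-n-p^i+1$, so that $d-N<N$. Let $X=(\PP^d)^N$, with hyperplane classes $x_1,\dots,x_N$. Push-forward to the point gives a perfect pairing $\langle u,z\rangle\in\Lambda$ between $\Lambda[x_1,\dots,x_N]/(x_l^{d+1})$ and $E(X)$. Let $\pi_a\in E_{|a|}(X)$ be the basis dual to the monomials $x^a$, where $|a|=\sum a_l$.

Every monomial of degree $\leq d-N$ in $b_1,b_2,\dots$ has fewer than $N$ factors. Recalling that $b_0=1$, we define an additive map $g\colon\Lambda[b]_{d-N}\to\Lambda$ by
\[
g(\lambda\,b_{a_1-1}\cdots b_{a_N-1})=\langle x_1\cdots x_N,\Theta(\lambda\pi_a)\rangle,\qquad a_l\geq1,\quad\lambda\in\Lambda_{d-|a|}.
\]
It is well defined because $\Theta$ commutes with the permutations of the factors of $X$.

Let $\rho_c\in\Lambda[b]$ be the coefficient of $x^c$ in $b([p](x))$, and $\kappa_c\in\Fp[t]$ that of $x^c$ in $t(x)^{p^i}$. Let $\varepsilon\colon\Lambda[b]\to\Fp[t]$ be the surjection which kills $\mm$ and sends $b(x)$ to $t(x)$. We claim that for all $c\geq1$ and all $m\in\Lambda[b]$ of degree $d-N-c+1$,
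\begin{equation}\label{key}
g(m\rho_c)\equiv v_i\,\theta(\varepsilon(m)\kappa_c)\pmod{\mm I}.
\end{equation}
We may assume that $m=\lambda b_{a_2-1}\cdots b_{a_N-1}$. Let $z=\lambda\pi_{(c,a_2,\dots,a_N)}\in E_d(X)$, with image $\bar z\in\Ch_d(X)$. Let $f\colon X\to X$ raise the homogeneous coordinates of the first factor to the $p$-th power. Then $f_*$ is the transpose of the substitution $x_1\mapsto[p](x_1)$. Since $\Theta$ commutes with $f_*$,
\[
g(m\rho_c)=\langle x_1\cdots x_N,\Theta(f_*z)\rangle=\langle[p](x_1)\,x_2\cdots x_N,\Theta(z)\rangle.
\]
We insert \eqref{pseries}. The element $\langle x_1^{p^l}x_2\cdots x_N,\Theta(z)\rangle$ has degree $p^i-p^l$, so it lies in $\mm$ unless $l=i$. Therefore
\[
g(m\rho_c)\equiv v_i\,\langle x_1^{p^i}x_2\cdots x_N,\theta(\bar z)\rangle\pmod{\mm I}.
\]
By \eqref{LN} and compatibility with the push-forward to the point, we have
\[
\langle u(x_1,\dots,x_N),S(\bar z)\rangle=\langle u(t(x_1),\dots,t(x_N)),\bar z\rangle
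\]
for every polynomial $u$. For $u=x_1^{p^i}x_2\cdots x_N$ the right-hand side is $\varepsilon(m)\kappa_c$. This proves \eqref{key}.

The series $b(x)$ is invertible for composition, so the $\rho_c$ generate the ideal $I\Lambda[b]$. Applying \eqref{key} with $m\in\mm\Lambda[b]$, we find that $g$ maps the part of $\mm I\Lambda[b]$ of degree $d-N$ into $\mm I$. Moreover $b([p](x))\equiv[p](x)$ modulo $I^2$, so $\rho_{p^j}\in\mm I\Lambda[b]$ because $j\notin J$. Now \eqref{key} with $c=p^j$ gives
\[
v_i\,\theta\big(\varepsilon(m)\,t_{j-i}^{p^i}\big)=0\quad\text{in }I/\mm I.
\]
The class of $v_i$ is nonzero and $\varepsilon$ is onto, whence the result.
\end{proof}

\begin{theorem}\label{th:main}
Let $E$ be one of the theories in \eqref{table}, over an arbitrary field, with $h=1$ in the case of $K$-theory. For $\theta\in\Pc$ of degree $n$, the following are equivalent.
\begin{enumerate}[i)]
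\item The element $\theta$ belongs to $\Pc(E)$.
\item It lifts to $E_d$ for every $d$.
\item It lifts to $E_d$ for some $d\geq2(n+p^h)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{prop:integral}, \ref{prop:modp}, \ref{prop:morava} and \ref{prop:bp} show that i) implies ii), and ii) clearly implies iii). The elements $t_{j-i}^{p^i}$ of Proposition~\ref{prop:obstruction} generate $\mathfrak a_h$ when $J=\{0,\dots,h\}$, and $\mathfrak b_h$ when $J=\{h\}$. So iii) implies i).
\end{proof}

\section{The topological filtration}
Let $A$ be $\Z$ or $\Z/p^r$. We filter $A\otimes K_0'(X)$ by the images of the terms of the topological filtration. There is a natural surjection
\[
\Ch_d(X)\to\Z/p\otimes\gr_d(A\otimes K_0'(X)).
\]
Since $A\otimes K'_0$ is the colimit of the $A\otimes\CK_d$, its kernel $N^A_d(X)$ is the image of the subgroup of $A\otimes\CK_d(X)$ consisting of the elements killed by a power of $\beta$. An element $\theta\in\Pc$ of degree $n$ descends to the graded groups when $\theta N_d^A(X)\subset N_{d-n}^A(X)$.

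\begin{theorem}\label{th:gr}
Over an arbitrary field, the following are equivalent for $\theta\in\Pc$ of degree $n$.
\begin{enumerate}[i)]
\item We have $\theta\in\Bc_1$ if $A=\Z/p$, and $\theta\in\Ac_1$ otherwise.
\item We have $\theta N_d^A(X)\subset N^A_{d-n}(X)$ for all $d$ and all varieties $X$.
\item For infinitely many $d$, this inclusion holds for all smooth toric varieties $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $N^A_d(X)$ does not change if $A$ is localized at $p$. By \eqref{psibeta}, the operations $\Psi_k$ preserve $\beta$-power torsion. Hence so do the operations $\tau$ of Propositions~\ref{prop:integral} and \ref{prop:modp}, and i) implies ii). It remains to deduce i) from iii).

\emph{(First step: the varieties)} Choose $M\geq n+p$ such that $M+1$ is a power of $p$. Let $Z=(\PP^M)^{n+2}$, with hyperplane classes $y_1,y_2,z_1,\dots,z_n$. For $i=1,2$, let $L_i$ be the pull-back of $\Oc(p)$ from the $i$-th factor, and $\ell_i=[p](y_i)\in\CK(Z)$. The bundle $\PP(1\oplus L_i)$ has two disjoint sections $D_i,D_i'$ with $\Oc(D_i')=\Oc(D_i)\otimes L_i$. Their classes in $\CK$ satisfy
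\[
[D_i']=\ell_i+e_i,\qquad\text{where }e_i=(1-\beta\ell_i)[D_i].
\]
Let $X$ be the complement of $D_1\times_ZD_2'$ and $D_1'\times_ZD_2$ in $\PP(1\oplus L_1)\times_Z\PP(1\oplus L_2)$. By localization, $\CK(X)$ is the free $\CK(Z)$-module on $1,e_1,e_2,e_1e_2$, modulo $e_1(\ell_2+e_2)$ and $(\ell_1+e_1)e_2$. So it is generated by $1,e_1,e_2$, with the single relation
\begin{equation}\label{relation}
\ell_2e_1=\ell_1e_2.
\end{equation}
There is thus a $\CK(Z)$-linear map $\Delta\colon\CK(X)\to\CK(Z)$ with $\Delta(1)=0$ and $\Delta(e_i)=\ell_i$.

Let $Y$ be the complement of the zero section in the line bundle $\Oc(p)$ over $\PP^M$. Then
\[
\CK(Y)=\Z[\beta,x]/([p](x),x^{M+1}),\qquad\CK(X\times Y)=\CK(X)\otimes_{\Z[\beta]}\CK(Y).
\]
Both $X$ and $X\times Y$ are smooth toric varieties. Taking their products with affine spaces, we see that iii) gives the inclusion for these two varieties in all dimensions.

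In $\Ch(X)$ we have $[D_i]=[D_i']=e_i$, hence $e_i^2=0$. Up to trivial bundles, the tangent bundles of $X$ and $X\times Y$ are, in $K_0$, sums of $M+1$ copies of each hyperplane bundle and of the $\Oc(D_i)$, $\Oc(D_i')$. By \eqref{LN} and the choice of $M$, the operation $S$ fixes the fundamental classes. It therefore acts by fixing $e_1,e_2$ and substituting $\xi(x),\xi(y_i),\xi(z_l)$ for $x,y_i,z_l$. We set $z=z_1\cdots z_n$ and $\Xi=\xi(z_1)\cdots\xi(z_n)$. Every monomial of degree $\leq n$ in the $\xi_j$ occurs as a coefficient of $\Xi$.

\emph{(Second step: $A=\Z/p$)} Modulo $p$ we have $\ell_i=\beta^{p-1}y_i^p$. By \eqref{relation}, the cycle $u=(y_2^pe_1-y_1^pe_2)z$ lies in $N^A(X)$. The module $\Z/p\otimes\CK(Z)$ has no $\beta$-torsion, so $\beta^{1-p}\Delta$ is defined modulo $p$ and kills $\beta$-power torsion. It induces a $\Ch(Z)$-linear map
\[
\delta\colon\Ch(X)\to\Ch(Z),\qquad\delta(e_i)=y_i^p,
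\]
which vanishes on $N^A(X)$. Hence $\theta$ kills the coefficients of
\[
\delta S(u)=\big(\xi(y_2)^py_1^p-\xi(y_1)^py_2^p\big)\,\Xi.
\]
For $p^2\leq p^j\leq M$, the coefficient of $y_1^py_2^{p^j}$ is $\xi_{j-1}^p\Xi$. For $p^j>M$, the element $\xi_{j-1}^p$ has degree $>n$. So $\theta$ vanishes on $\mathfrak b_1$.

\emph{(Third step: $A\neq\Z/p$)} Here $N^\Z\subset N^A\subset N^{\Z/p^2}$. The relation $[p](x)=0$ shows that $px=\beta^{p-1}x'$ in $\CK(Y)$, with $x'\equiv-x^p$ modulo $(p,\beta)$. Hence $x\ell_i=\beta^{p-1}m_i$, with $m_i\equiv xy_i^p-x^py_i$. This is the expression familiar from the graded representation ring of $(\Z/p)^2$; compare \cite{At}. Multiplying \eqref{relation} by $xz$, we obtain
\[
u=\big((xy_2^p-x^py_2)e_1-(xy_1^p-x^py_1)e_2\big)z\in N^\Z(X\times Y).
\]

Let $\zeta\in\mathbb C$ be a primitive $p$-th root of unity, and $\varpi=1-\zeta$. For $c\in\Z$ let $B^c$ be the ideal of $\Z[\zeta]/\varpi^{p+1}$ generated by $\varpi^{\max(c,1)}$. The inclusions $B^{c+1}\subset B^c$ make $B=\bigoplus_cB^c$ a $\Z[\beta]$-module without $\beta$-torsion. It is killed by $p^2$. There is a $\Z[\beta]$-linear map $\CK(Y)\to B$ sending $1$ to $0$, and $x^c$ to $\varpi^c\in B^c$ for $c\geq1$. It identifies $B/\beta$ with $x\Fp[x]/(x^{p+1})$. Since $p\equiv-\varpi^{p-1}$ modulo $\varpi^p$, multiplication by $p$ on $B$ is $\beta^{p-1}$ times an endomorphism which induces multiplication by $-x^{p-1}$ on $B/\beta$.

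The tensor product of $\Delta$ with this map is a map $\CK(X\times Y)\to\CK(Z)\otimes_{\Z[\beta]}B$. By the above it is uniquely divisible by $\beta^{p-1}$. Its target is killed by $p^2$ and has no $\beta$-torsion. So the quotient induces a map
\[
\delta\colon\Ch(X\times Y)\to\Ch(Z)\otimes x\Fp[x]/(x^{p+1})
\]
which vanishes on $N^{\Z/p^2}(X\times Y)$. For $f\in x\Ch(Z)[x]$ we have $\delta(fe_i)=f\cdot(y_i^p-x^{p-1}y_i)$.

It follows that $\theta$ kills the coefficients of $\delta S(u)$. For $p^2\leq p^j\leq M$, the coefficient of $y_1^py_2^{p^j}$ is
\[
\big(\xi_{j-1}^p\,\xi(x)-\xi_j\,\xi(x)^p\big)\Xi=\big(\xi_{j-1}^p\,x+(\xi_1\xi_{j-1}^p-\xi_j)\,x^p\big)\Xi.
\]
Larger values of $j$ only concern degrees $>n$. Thus $\theta$ vanishes on the ideal generated by the $\xi_{j-1}^p$ and the $\xi_j$ for $j\geq2$, which is $\mathfrak a_1$.
\end{proof}

\begin{thebibliography}{DFJK21}
\bibitem[AL17]{AL} V.~Angeltveit and J.~Lind, \emph{Uniqueness of $BP\langle n\rangle$}, J. Homotopy Relat. Struct. 12 (2017).
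\bibitem[AE25]{AE} T.~Annala and E.~Elmanto, \emph{Motivic Steenrod operations at the characteristic via infinite ramification}, arXiv:2506.05585.
\bibitem[Ati61]{At} M.~Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES 9 (1961).
\bibitem[BH26]{BH} T.~Bachmann and M.~Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.
\bibitem[Bro03]{Br} P.~Brosnan, \emph{Steenrod operations in Chow theory}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem[Cai08]{Cai} S.~Cai, \emph{Algebraic connective $K$-theory and the niveau filtration}, J. Pure Appl. Algebra 212 (2008).
\bibitem[DL14]{DL} S.~Dai and M.~Levine, \emph{Connective algebraic $K$-theory}, J. K-Theory 13 (2014).
\bibitem[D\'eg18]{De} F.~D\'eglise, \emph{Bivariant theories in motivic stable homotopy}, Doc. Math. 23 (2018).
\bibitem[DFJK21]{DFJK} F.~D\'eglise, J.~Fasel, F.~Jin and A.~Khan, \emph{On the rational motivic homotopy category}, J. \'Ec. polytech. Math. 8 (2021).
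\bibitem[Eis95]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[Hau12]{Ha2} O.~Haution, \emph{Integrality of the Chern character in small codimensions}, Adv. Math. 231 (2012).
\bibitem[Hau13]{Ha} O.~Haution, \emph{Duality and the topological filtration}, Math. Ann. 357 (2013).
\bibitem[Hoy15]{Ho} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).
\bibitem[Jin18]{Jin} F.~Jin, \emph{Algebraic $G$-theory in motivic homotopy categories}, arXiv:1806.03927.
\bibitem[Kan81]{Ka} R.~Kane, \emph{Operations in connective $K$-theory}, Mem. Amer. Math. Soc., no.~254 (1981).
\bibitem[Lee]{Lee} D.~J.~Lee, \emph{Uniqueness of $p$-local truncated Brown--Peterson spectra}, arXiv preprint.
\bibitem[Lev07]{Le} M.~Levine, \emph{Steenrod operations, degree formulas and algebraic cobordism}, Pure Appl. Math. Q. 3 (2007).
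\bibitem[MV23]{MV} A.~Merkurjev and A.~Vishik, \emph{Operations in connective $K$-theory}, Algebra Number Theory 17 (2023).
\bibitem[Mil58]{Mi} J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. 67 (1958).
\bibitem[Pri20]{Pr} E.~Primozic, \emph{Motivic Steenrod operations in characteristic $p$}, Forum Math. Sigma 8 (2020), e52.
\bibitem[Rav04]{Ra} D.~Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.
\bibitem[Rio10]{Ri} J.~Riou, \emph{Algebraic $K$-theory, $\mathbb A^1$-homotopy and Riemann--Roch theorems}, J. Topol. 3 (2010).
\bibitem[S\O09]{SO} M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{The Bott inverted infinite projective space is homotopy algebraic $K$-theory}, Bull. Lond. Math. Soc. 41 (2009).
\bibitem[Vis19]{Vi} A.~Vishik, \emph{Stable and unstable operations in algebraic cobordism}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
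\bibitem[Voe03]{Vo} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003).
\bibitem[Yag80]{Ya} N.~Yagita, \emph{On the Steenrod algebra of Morava $K$-theory}, J. London Math. Soc. 22 (1980).
\end{thebibliography}

\end{document}
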